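\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\sph}{\mathbf{S}}
\newcommand{\dom}{\mathscr{D}}
\newcommand{\form}{\mathscr{E}}
\newcommand{\ph}{\varphi}
\newcommand{\lambdau}{\smash{\overline{\lambda}}}
\newcommand{\lambdal}{\smash{\underline{\lambda}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Eigenvalues of the fractional Laplace operator \\ in the unit ball: two short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the two main theorems of Dyda, Kuznetsov and Kwa\'snicki on the Dirichlet eigenvalues of $(-\Delta)^{\alpha/2}$ in the unit ball of $\R^d$, valid for all $d \ge 1$ and $\alpha > 0$. Their two-sided bounds for radial eigenvalues are reduced to Bessel's inequality and a determinant identity. Antisymmetry of the second eigenfunctions, that is, Kulczycki's conjecture, is deduced from one lemma: if a function with zero mean is even or odd, then some function of the opposite parity has a smaller Rayleigh quotient. The lemma is proved by dividing the Fourier transform by the frequency, and it needs only the Paley--Wiener--Schwartz theorem.
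\end{abstract}

\noindent {\it Keywords}: Fractional Laplace operator, unit ball, eigenvalue bounds, antisymmetry, Paley--Wiener theorem

\smallskip
\noindent {\it 2020 Mathematics Subject Classification}: 35P15, 35R11, 42B10

\section{Introduction and main results}
\label{sec:intro}

Let $d \ge 1$ and $\alpha > 0$, and write $\hat{f}(\xi) = \int e^{-i \xi \cdot x} f(x) dx$. The \emph{fractional Laplace operator} $(-\Delta)^{\alpha/2}$ is the Fourier multiplier with symbol $|\xi|^\alpha$. We study the problem
\begin{equation}
\label{eq:problem}
 \begin{cases} (-\Delta)^{\alpha/2} \ph = \lambda \ph & \text{in $D$,} \\ \ph = 0 & \text{in $\R^d \setminus D$,} \end{cases}
\end{equation}
where $D$ is the unit ball in $\R^d$. As usual, a solution is a function $\ph \in \dom$ such that $\form(\ph, f) = \lambda \langle \ph, f \rangle$ for all $f \in \dom$, where
\[
 \form(f, g) = \frac{1}{(2 \pi)^d} \int_{\R^d} |\xi|^\alpha \hat{f}(\xi) \overline{\hat{g}(\xi)} d\xi , \qquad
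 \dom = \{ f \in H^{\alpha/2}(\R^d) : f = 0 \text{ a.e.\ outside } D \} .
\]
The embedding of $\dom$ into $L^2(D)$ is compact. Hence the eigenvalues form a sequence $0 < \lambda_0 \le \lambda_1 \le \ldots$, given by the min--max principle for the Rayleigh quotient $Q(f) = \form(f, f) / \|f\|_2^2$. The eigenvalues of radial solutions, $\lambda_{d,0} \le \lambda_{d,1} \le \ldots$, are obtained by restricting $Q$ to the space $\dom_r$ of radial functions in $\dom$.

Dyda, Kuznetsov and Kwa\'snicki~\cite{dkk} found computable two-sided bounds for $\lambda_{d,n}$ when $0 < \alpha \le 2$. They applied these bounds to a conjecture of Kulczycki, which says that the eigenfunctions belonging to $\lambda_1$ are antisymmetric, and confirmed it for $d \le 2$, and for $d \le 9$ when $\alpha = 1$. Earlier results for $d = 1$ are in~\cite{bk,k12}, and Ferreira~\cite{ferreira} added the case $d = 3$. For all $d$ and $0 < \alpha < 2$ the conjecture was proved by Fall, Feulefack, Temgoua and Weth~\cite{fftw} by a Morse index estimate, and (for $d \ge 2$) by Benedikt, Bobkov, Dhara and Girg~\cite{bbdg} by polarization. Both proofs depend on boundary regularity and on the fractional Pohozaev identity.

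The simplest proof known to us is the recent one by Kwa\'snicki and Wszo{\l}a~\cite{kw}. They decompose the problem into spherical harmonics, and in each symmetry class they bracket the eigenvalues between powers of the Neumann and Dirichlet eigenvalues of $-\Delta$. This step rests on operator monotonicity of $t^{\alpha/2}$. An analysis of equality in resolvent comparisons shows that the bracketing is strict, and a coincidence between a Neumann and a Dirichlet eigenvalue of the ball completes the argument.

We prove both main theorems of~\cite{dkk} by working directly with $Q$. To state the first one, put $s = \tfrac{\alpha}{2}$, $\nu = \tfrac{d + \alpha}{2}$, $\omega(x) = (1 - |x|^2)_+^s$ and, following~\cite{dkk},
\begin{gather*}
 P_n(x) = {_2F_1}(-n, \nu + n; \tfrac{d}{2}; |x|^2) , \qquad
 I_{m,n} = \int_D \frac{(P_m - P_{m+1}) (P_n - P_{n+1})}{\omega^{-1} - 1} \, dx , \\
 \mu_n = \frac{2^\alpha \Gamma(s + n + 1) \Gamma(\nu + n)}{n! \, \Gamma(\tfrac{d}{2} + n)} \, , \qquad
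 \sigma_n = \frac{\pi^{d/2} n! \, \gamma_n}{(\nu + 2 n) \Gamma(\nu + n)} \, , \qquad
 \gamma_n = \frac{\Gamma(\tfrac{d}{2}) \Gamma(s + n + 1)}{\Gamma(\tfrac{d}{2} + n)} \, .
\end{gather*}
Let $A^{(N)}$, $B^{(N)}$ and $W^{(N)}(\lambda)$ be the matrices indexed by $0 \le m, n < N$, with entries
\begin{align*}
 A_{m,n} & = \delta_{m,n} \mu_n \sigma_n , \\
 B_{m,n} & = \frac{\pi^{d/2} \gamma_m \gamma_n \Gamma(\alpha + 1) \Gamma(\tfrac{d}{2} + m + n)}{\Gamma(\tfrac{d}{2}) \Gamma(s + m - n + 1) \Gamma(s + n - m + 1) \Gamma(\tfrac{d}{2} + \alpha + m + n + 1)} \, , \\
 W_{m,n}(\lambda) & = I_{m,n} + \frac{\lambda \sigma_m (\delta_{m,n} - \delta_{m,n+1})}{\mu_m - \lambda} + \frac{\lambda \sigma_{m+1} (\delta_{m,n} - \delta_{m+1,n})}{\mu_{m+1} - \lambda} \, .
\end{align*}
We agree that $1 / \Gamma$ is zero at the poles of $\Gamma$ and that an empty determinant equals $1$.

\begin{theorem}
\label{th:bounds}
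For all $d \ge 1$, $\alpha > 0$ and $N, n \ge 0$ we have
\[
 \lambdal_{d,n}^{(N)} \le \lambda_{d,n} \le \lambdau_{d,n}^{(N)} ,
\]
with the following notation, in which multiplicities are counted.
\begin{itemize}
\item[(i)] The roots of $\det(A^{(N)} - \lambda B^{(N)})$ are $\lambdau_{d,0}^{(N)} \le \ldots \le \lambdau_{d,N-1}^{(N)}$, and $\lambdau_{d,n}^{(N)} = \infty$ for $n \ge N$.
\item[(ii)] The function
\[
 w^{(N)}(\lambda) = \det W^{(N)}(\lambda) \prod_{j = 0}^N (\mu_j - \lambda)
\]
is a polynomial of degree $N + 1$ with positive roots. These roots, together with the numbers $\mu_j$ for $j > N$, are listed as $\lambdal_{d,0}^{(N)} \le \lambdal_{d,1}^{(N)} \le \ldots$
\end{itemize}
\end{theorem}

\begin{theorem}
\label{th:antisymmetric}
For all $d \ge 1$ and $\alpha > 0$, the eigenvalue $\lambda_0$ is simple, and every solution $\ph$ of~\eqref{eq:problem} with $\lambda = \lambda_1$ satisfies $\ph(-x) = -\ph(x)$.
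\end{theorem}

The proof of Theorem~\ref{th:antisymmetric} does not use Theorem~\ref{th:bounds}. Nor does it use spherical harmonics, operator monotonicity, the spectrum of $-\Delta$, or any positivity or regularity of eigenfunctions. Its idea is easy to see when $d = 1$. The primitive of an even function with zero mean is odd, and it still vanishes outside $D$. Integration divides the Fourier transform by $i \xi$, which moves mass towards low frequencies and so lowers $Q$. In higher dimensions we make the same division along a well-chosen ray.

The last step of this argument is Chebyshev's integral inequality. Passing between symmetry classes by differentiation is an old device: derivatives of solutions are used as test functions by Payne~\cite{payne}, by Aftalion and Pacella~\cite{ap}, and in~\cite{fftw}. We go in the opposite direction, which avoids questions of boundary regularity. A discrete relative of the one-dimensional case is Trench's interlacing of even and odd eigenvalues of Toeplitz matrices~\cite{trench}.

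In Theorem~\ref{th:bounds}, the choice of all trial functions is due to~\cite{dkk}, and inequality~\eqref{eq:bessel} below is the basic inequality of Aronszajn's method of intermediate problems~\cite{ws}. The simplification is that we deal only with finite sums. We therefore need neither Aronszajn's theorem on multiplicities, nor the Green operator, nor the formula for $(-\Delta)^{\alpha/2} (\omega P_n)$ from~\cite{meijer}.

Section~\ref{sec:notation} collects properties of the functions $\omega P_n$, and Section~\ref{sec:scheme} contains the proof of Theorem~\ref{th:bounds}. Theorem~\ref{th:antisymmetric} is proved in Section~\ref{sec:antisymmetry}, which can be read on its own.

\section{Notation}
\label{sec:notation}

Let $f_n = \omega P_n$, let $X$ be the linear span of $f_0, f_1, \ldots$, and let $u_p(x) = (1 - |x|^2)_+^p$. We use three classical formulas. Since $P_n(x)$ is the Jacobi polynomial $P_n^{(s, d/2 - 1)}(2 |x|^2 - 1)$, normalised by $P_n(0) = 1$, the orthogonality relation~\cite[(4.3.3)]{szego} reads
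\begin{equation}
\label{eq:jacobi}
 \int_D \omega P_m P_n \, dx = \delta_{m,n} \sigma_n .
\end{equation}
For $p > 0$, by~\cite[Theorem~IV.4.15]{sw},
\begin{equation}
\label{eq:riesz}
 \hat{u}_p(\xi) = \pi^{d/2} \Gamma(p + 1) (2 / |\xi|)^{d/2 + p} J_{d/2 + p}(|\xi|) .
\end{equation}
For $a + b + 1 > t > 0$, the Weber--Schafheitlin integral~\cite[\S 13.41]{watson} is
\begin{equation}
\label{eq:weber}
 \int_0^\infty \frac{J_a(r) J_b(r)}{r^t} \, dr = \frac{\Gamma(t) \Gamma(\tfrac{a + b - t + 1}{2})}{2^t \Gamma(\tfrac{t + a - b + 1}{2}) \Gamma(\tfrac{t - a + b + 1}{2}) \Gamma(\tfrac{t + a + b + 1}{2})} \, .
\end{equation}

\begin{lemma}
\label{lem:basis}
The space $X$ is contained in $\dom_r$, and it is dense there in the norm of $H^s(\R^d)$. Moreover, $\form(f_m, f_n) = A_{m,n}$ and $\langle f_m, f_n \rangle = B_{m,n}$.
\end{lemma}

\begin{proof}
We first recall the Rodrigues formula. The function $u_{s + 2 n}$ is of class $C^{2 n}$, and $(-\Delta)^n u_{s + 2 n}$ is $\omega$ times a radial polynomial of degree at most $2 n$. Integration by parts shows that $(-\Delta)^n u_{s + 2 n}$ is orthogonal to $P_0, \ldots, P_{n-1}$. By~\eqref{eq:jacobi}, it is a multiple of $f_n$. Evaluating at $0$ with the help of $\Delta^n |x|^{2 n} = 4^n n! \, \Gamma(\tfrac{d}{2} + n) / \Gamma(\tfrac{d}{2})$, we get
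\[
 (-\Delta)^n u_{s + 2 n} = 4^n \Gamma(s + 2 n + 1) \gamma_n^{-1} f_n .
\]
Thus~\eqref{eq:riesz} gives $\hat{f}_n(\xi) = \pi^{d/2} \gamma_n (2 / |\xi|)^\nu J_{\nu + 2 n}(|\xi|)$. For $\beta \in \{0, \alpha\}$ it follows that
\[
 \frac{1}{(2 \pi)^d} \int_{\R^d} |\xi|^\beta \hat{f}_m(\xi) \hat{f}_n(\xi) d\xi = \frac{2^{\alpha + 1} \pi^{d/2} \gamma_m \gamma_n}{\Gamma(\tfrac{d}{2})} \int_0^\infty \frac{J_{\nu + 2 m}(r) J_{\nu + 2 n}(r)}{r^{1 + \alpha - \beta}} \, dr .
\]
By~\eqref{eq:weber}, the right-hand side is $B_{m,n}$ when $\beta = 0$. When $\beta = \alpha$, the last integral equals $\delta_{m,n} / (2 \nu + 4 n)$, and the right-hand side is $A_{m,n}$. In particular, $f_n \in \dom_r$.

By dilation and mollification, radial functions $f \in C_c^\infty(D)$ are dense in $\dom_r$. For such $f$, the quotient $q = f / \omega$, extended by zero, is smooth. Fix an integer $k \ge s$ and polynomials $p_j$ that converge to $q$ in the $C^k$ norm on $2 \overline{D}$. After averaging over the orthogonal group, we may assume that $p_j$ are radial, so that $\omega p_j \in X$. If $\chi \in C_c^\infty(2 D)$ is equal to $1$ on $D$, then $\omega p_j - f = \chi (p_j - q) \, \omega$. This tends to zero in $H^s(\R^d)$, because $\omega = f_0 \in H^s(\R^d)$ and $\|v \omega\|_{H^s} \le C \|v\|_{C^k} \|\omega\|_{H^s}$.
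\end{proof}

\section{Numerical scheme}
\label{sec:scheme}

Here we prove Theorem~\ref{th:bounds}. Lemma~\ref{lem:basis} allows us to write the min--max principle as
\begin{equation}
\label{eq:minmax}
 \lambda_{d,n} = \inf_{\substack{E \subseteq X \\ \dim E = n + 1}} \, \max_{f \in E \setminus \{0\}} Q(f) .
\end{equation}

\subsection{Upper bounds}

On the span of $f_0, \ldots, f_{N-1}$, the numerator and the denominator of $Q$ have matrices $A^{(N)}$ and $B^{(N)}$. If only subspaces $E$ of this span are admitted in~\eqref{eq:minmax}, the infimum becomes $\lambdau_{d,n}^{(N)}$. Hence $\lambda_{d,n} \le \lambdau_{d,n}^{(N)}$.

\subsection{Lower bounds}

Write $f \in X$ as a finite sum $\sum_j c_j f_j / \sigma_j$. By~\eqref{eq:jacobi} and Lemma~\ref{lem:basis},
\[
 \langle f, P_j \rangle = c_j , \qquad \int_D \frac{|f|^2}{\omega} \, dx = \sum_j \frac{|c_j|^2}{\sigma_j} \, , \qquad \form(f, f) = \sum_j \frac{\mu_j |c_j|^2}{\sigma_j} \, .
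\]
Let $c$ be the column vector with entries $c_0, \ldots, c_N$, let $M = \diag(\mu_0, \ldots, \mu_N)$ and $S = \diag(\sigma_0, \ldots, \sigma_N)$, and define the $N \times (N + 1)$ matrix $T$ by $(T c)_m = c_m - c_{m+1}$.

Put $\tau = \omega^{-1} - 1$ in $D$. Since $\tau(x) \ge s |x|^2$ and $P_m(0) = P_{m+1}(0)$, the functions $(P_m - P_{m+1}) / \sqrt{\tau}$, $0 \le m < N$, are bounded. They are linearly independent, their Gram matrix is $I = (I_{m,n})$, and the inner products of $\sqrt{\tau} f$ with them are the entries of $T c$. Bessel's inequality gives $\|\sqrt{\tau} f\|_2^2 \ge (T c)^* I^{-1} T c$. Therefore, with $K = S^{-1} - T^* I^{-1} T$,
\begin{equation}
\label{eq:bessel}
 \|f\|_2^2 = \int_D \frac{|f|^2}{\omega} \, dx - \|\sqrt{\tau} f\|_2^2 \le c^* K c + \sum_{j > N} \frac{|c_j|^2}{\sigma_j} \, .
\end{equation}
Taking $c_j = 0$ for $j > N$, we see that $K$ is positive definite.

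Let $\kappa_0, \ldots, \kappa_N > 0$ be the roots of $\det(M S^{-1} - \lambda K)$, and let $\kappa_j = \mu_j$ for $j > N$; note that $\mu_j \sim (2 j)^\alpha \to \infty$. Diagonalising $M S^{-1}$ and $K$ simultaneously, we find linear coordinates $y_j$ on $X$ in which
\[
 \form(f, f) = \sum_j \kappa_j |y_j|^2 , \qquad \|f\|_2^2 \le \sum_j |y_j|^2 .
\]
Every $(n + 1)$-dimensional subspace of $X$ contains a function $f \ne 0$ whose coordinates corresponding to the $n$ smallest numbers $\kappa_j$ vanish. By~\eqref{eq:minmax}, $\lambda_{d,n}$ is not less than the $(n + 1)$-st smallest of the numbers $\kappa_j$.

It remains to identify $\kappa_0, \ldots, \kappa_N$. For $\lambda \notin \{\mu_0, \ldots, \mu_N\}$ put $Y = S (M - \lambda)^{-1}$. Then $M S^{-1} - \lambda K = Y^{-1} + \lambda T^* I^{-1} T$ and $W^{(N)}(\lambda) = I + \lambda T Y T^*$. The identity $\det(1 + U V) = \det(1 + V U)$ yields
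\[
 \det(M S^{-1} - \lambda K) = \frac{\det(1 + \lambda I^{-1} T Y T^*)}{\det Y} = \frac{w^{(N)}(\lambda)}{\det S \det I} \, .
\]
So $w^{(N)}$ is a polynomial of degree $N + 1$ with roots $\kappa_0, \ldots, \kappa_N$, and Theorem~\ref{th:bounds} is proved.

\section{Antisymmetry}
\label{sec:antisymmetry}

We use the Paley--Wiener--Schwartz theorem~\cite[Theorem~7.3.1]{hormander} in the following form: an entire function $G$ on $\C^d$ with $|G(\zeta)| \le C (1 + |\zeta|) e^{|\im \zeta|}$ is the Fourier transform of a distribution supported in $\overline{D}$. Even and odd refer to the map $x \mapsto -x$. By $\sph$ we denote the unit sphere in $\R^d$, with its surface measure (the counting measure when $d = 1$).

\begin{lemma}
\label{lem:parity}
Suppose that $f \in \dom \setminus \{0\}$ is even or odd, and that $\int f = 0$. Then there is $g \in \dom \setminus \{0\}$, of the opposite parity, such that $Q(g) < Q(f)$.
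\end{lemma}

\begin{proof}
Let $k = 1$ if $f$ is odd and $k = 2$ if $f$ is even. For $\theta \in \sph$, the entire function $z \mapsto \hat{f}(z \theta)$ has the parity of $f$, vanishes at $0$, and is bounded by $\|f\|_1 e^{|\im z|}$. Hence $\hat{f}(z \theta) = z^k \Phi_\theta(z^2)$, where $\Phi_\theta$ is entire and $|\Phi_\theta(z^2)| \le C e^{|\im z|}$. Define
\[
 G_\theta(\zeta) = \zeta_1^{k - 1} \Phi_\theta(\zeta_1^2 + \ldots + \zeta_d^2) , \qquad \zeta \in \C^d .
\]
If $z^2 = \zeta_1^2 + \ldots + \zeta_d^2$, then
\[
 2 (\im z)^2 = |z^2| - \re (z^2) \le |\zeta|^2 - \re (z^2) = 2 |\im \zeta|^2 .
\]
Thus $G_\theta$ is the Fourier transform of a distribution $g_\theta$ supported in $\overline{D}$, and the parity of $g_\theta$ is opposite to that of $f$.

Choose $\rho > 0$ with $\rho^\alpha = Q(f)$, so that $\int (|\xi|^\alpha - \rho^\alpha) |\hat{f}(\xi)|^2 d\xi = 0$. For $r > 0$ and $\eta \in \sph$ we have $|G_\theta(r \eta)| = |\eta_1|^{k - 1} r^{-1} |\hat{f}(r \theta)|$. Integration in polar coordinates gives, with $b = \int_\sph |\eta_1|^{2 k - 2} d\eta > 0$,
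\begin{align*}
 \int_\sph \int_{\R^d} (|\xi|^\alpha - \rho^\alpha) |G_\theta(\xi)|^2 d\xi \, d\theta
 & = b \int_{\R^d} (|\xi|^\alpha - \rho^\alpha) \, |\xi|^{-2} |\hat{f}(\xi)|^2 d\xi \\
 & = b \int_{\R^d} (|\xi|^\alpha - \rho^\alpha) (|\xi|^{-2} - \rho^{-2}) |\hat{f}(\xi)|^2 d\xi < 0 ,
\end{align*}
because the two brackets have opposite signs whenever $|\xi| \ne \rho$. All integrals converge absolutely, since $f \in \dom$ and $\hat{f}(\xi) / |\xi|$ is bounded. Consequently, for some $\theta$ the inner integral on the left is finite and negative. Finiteness means that $g_\theta \in \dom$, and negativity means that $g_\theta \ne 0$ and $Q(g_\theta) < \rho^\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:antisymmetric}]
The form $\form$ is invariant under $x \mapsto -x$, so the even and odd parts of a solution of~\eqref{eq:problem} are again solutions. Since $\lambda_0 = \min Q$, Lemma~\ref{lem:parity} shows that the eigenspace of $\lambda_0$ contains no nonzero odd function and no nonzero even function with zero mean. It is therefore spanned by a single even function $\ph_0$, and $\int \ph_0 \ne 0$.

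Suppose that an eigenfunction belonging to $\lambda_1$ has a nonzero even part $\ph$. Choose $c$ so that $f = \ph - c \ph_0$ has zero mean. Then $f$ is even and nonzero, and $Q(f) \le \lambda_1$. Lemma~\ref{lem:parity} provides an odd $g$ with $Q(g) < \lambda_1$. But $g$ is orthogonal to $\ph_0$, and so $Q(g) \ge \lambda_1$, a contradiction.
\end{proof}

We close with two comments. First, for even $f$ the function $g$ is $x_1$ times a radial function. By Bochner's relation, the minimum of $Q$ over such functions is $\lambda_{d+2,0}$; see~\cite{dkk}. Applied to a combination of the first two radial eigenfunctions with zero mean, the lemma thus gives $\lambda_{d+2,0} < \lambda_{d,1}$, which is the form of the conjecture studied in~\cite{dkk}. Second, the exact shape of the symbol plays no role in this section. The same proof works when $|\xi|^\alpha$ is replaced by $\psi(|\xi|)$, where $\psi \ge 0$ is continuous, strictly increasing, unbounded and of at most polynomial growth.

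\end{document}
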